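\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{\widetilde F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
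\newcommand{\bx}{\mathbf x}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Poi}{Poi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Kac polynomials: the range of Poisson statistics]{The exact range of Poisson statistics for moduli of roots of Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli of the roots of a Kac polynomial $\sum_{j\le n}\xi_jz^j$ are known to be asymptotically Poisson in windows of width $O(n^{-2})$ about the unit circle. We determine how far the window can be widened. For centered coefficients in the domain of attraction of the normal law, the root counts are asymptotically Poisson throughout a window of width $Ln^{-2}$ if and only if $L\sum\xi_j^4/(\sum\xi_j^2)^2\to0$ in probability. Under a finite fourth moment, and in particular for Littlewood polynomials, this means all widths $o(1/n)$ and no others. We also identify the fluctuations that take over when heavy tails end the Poisson range earlier.
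\end{abstract}

\maketitle

\section{Introduction}

Consider the Kac polynomial
\[
f(z):=\sum_{j=0}^n\xi_jz^j,
\]
whose coefficients are independent copies of a real, non-degenerate, centered random variable $\xi$. Its roots are symmetric about the real axis. For an interval $I\subset\R$ we therefore count, with multiplicity,
\[
\nu_f(I):=\#\{z: f(z)=0,\ \Im z>0,\ n^2\log|z|\in I\}.
\]
Shepp and Vanderbei \cite{SV} conjectured that $\nu_f$ has a Poisson limit. Michelen and Sahasrabudhe proved this for Gaussian coefficients, and Cook, Nguyen, Yakir and Zeitouni showed that the limit is universal.

\begin{theorem}[\cite{MS,CNYZ}]\label{thm:known}
If $\xi$ is sub-Gaussian, then $\nu_f$ converges in distribution, for the vague topology, to the Poisson process on $\R$ of intensity $1/12$.
\end{theorem}

(These papers use $|z|-1$ in place of $\log|z|$, which makes no difference on bounded windows.) Theorem \ref{thm:known} describes a bounded number of roots, whereas most of the roots lie at distance of order $1/n$ from the circle. This paper answers the following question: \emph{how far from the unit circle do the Poisson statistics persist?}

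On wide windows one must take into account the radial density of the roots \cite{SV,IZ}. Put
\[
\rho(y):=\frac1{4y^2}-\frac1{4\sinh^2y}=\frac1{12}-\frac{y^2}{60}+\cdots,
\qquad
\lambda_n(I):=\int_I\rho(x/n)\dd x .
\]

\begin{definition}\label{def:poisson}
Let $L_n\ge1$. The roots are \emph{Poisson up to $L_n$} if, for every fixed $d$,
\[
\sup\Big|\,\bP\big(\nu_f(I_b)\le m_b\text{ for }1\le b\le d\big)-\prod_{b=1}^d\bP\big(\Poi(\lambda_n(I_b))\le m_b\big)\Big|\longrightarrow0,
\]
where the supremum is over all disjoint intervals $I_1,\dots,I_d\subset[-L_n,L_n]$ and all integers $m_1,\dots,m_d$.
\end{definition}

Thus Theorem \ref{thm:known} concerns bounded $L_n$. We assume throughout that $\xi$ lies in the domain of attraction of the normal law, that is, $V(x):=\bE[\xi^2;|\xi|\le x]$ is slowly varying. This includes all laws of finite variance. The answer is given in terms of
\[
R_n:=\frac{\sum_{j=0}^n\xi_j^4}{\big(\sum_{j=0}^n\xi_j^2\big)^2}\in\Big[\frac1{n+1},1\Big].
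\]

\begin{theorem}\label{thm:main}
For any sequence $L_n\ge1$, the roots are Poisson up to $L_n$ if and only if $L_nR_n\to0$ in probability.
\end{theorem}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] If $\bE\xi^4<\infty$, the roots are Poisson up to $L_n$ if and only if $L_n=o(n)$.
\item[(b)] If $\bE\xi^4=\infty$, there is a sequence $L_n=o(n)$ up to which they are not Poisson.
\item[(c)] If $\bP(|\xi|>x)\sim cx^{-\alpha}$ with $2<\alpha<4$, they are Poisson up to $L_n$ if and only if $L_n=o(n^{2-4/\alpha})$.
\end{enumerate}
\end{cor}

For random Littlewood polynomials, then, any $o(n)$ roots nearest to the circle obey Poisson statistics. In particular $(\nu_f([-L,L])-\lambda_n([-L,L]))/\sqrt{L/6}$ is asymptotically standard normal whenever $L\to\infty$ and $L=o(n)$. Our second theorem describes the same count for every $\xi$, on both sides of the threshold. Let $\beta(x):=x^2-x+\frac16$.

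\begin{theorem}\label{thm:beyond}
Let $L=L_n\to\infty$ with $L=o(n)$, let $Z$ be a standard Gaussian independent of $f$, and put
\[
D_n:=2L\,\frac{\sum_j\xi_j^2\,\beta(j/n)}{\sum_j\xi_j^2}.
\]
Let $b_n\ge\sqrt L$ be any deterministic sequence for which $L\sqrt{R_n}/b_n$ is tight. Then
\[
\frac{\nu_f([-L,L])-\lambda_n([-L,L])}{b_n}
\qquad\text{and}\qquad
\frac{\sqrt{L/6}\,Z+D_n}{b_n}
\]
are tight and have the same limit law along any subsequence on which either converges.
\end{theorem}

For example, in case (c) of the corollary $D_n/(Ln^{2/\alpha-1})$ converges to a stable law of index $\alpha/2$. The fluctuations of the count are therefore Gaussian for $L=o(n^{2-4/\alpha})$, stable for $L/n^{2-4/\alpha}\to\infty$, and an independent sum of the two at the threshold.

\begin{remark}
The condition $R_n\to0$ is equivalent to the slow variation of $V$ \cite{OB}, so the standing assumption is implied by the criterion of Theorem \ref{thm:main}. For bounded $L_n$ the criterion always holds, which covers the finite variance case conjectured in \cite{MS}. The proof of sufficiency applies to any disjoint intervals of length at most $2L_n$ in $[-n,n]$, whether or not they are near the origin.
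\end{remark}

\begin{remark}
Definition \ref{def:poisson} compares distribution functions. For bounded $L_n$ this amounts to approximation of the counts in total variation. For $L_n\to\infty$ total variation would require a local limit theorem, which we do not prove.
\end{remark}

\subsection{Heuristics and proof method}
Freeze the moduli $|\xi_j|$ and pretend that the coefficients are Gaussian with variances $\xi_j^2$. The intensity of $\nu_f$ near the origin is then the variance of $j/n$ under weights proportional to $\xi_j^2$. To first order this equals
\[
\frac1{12}+\frac{\sum\xi_j^2\beta(j/n)}{\sum\xi_j^2},
\]
and the correction is of size $\sqrt{R_n}$. In a window of length $L$ it competes with the Poisson fluctuation $\sqrt L$, which suggests the criterion. For Littlewood polynomials the correction is absent, and it is the interaction between neighboring roots that ends the Poisson range at $L\asymp n$.

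The difficulty is one of precision. For bounded windows it is enough to factorize the $k$-point functions up to a factor $1+o(1)$. For growing windows the $k$th central moment is smaller than the $k$th moment by a factor $L^{-k/2}$, which can be nearly $n^{-k/2}$, while the correlations of $f$ decay only as the inverse of the distance. We estimate fully centered $k$-point functions directly. At each point we interpolate between $(f,f')$ and an independent Gaussian vector. The Kac--Rice integrand is even, so the centering at each point turns into a derivative of order at least two in the corresponding interpolation parameter. Each such derivative yields a small factor.

\subsection{Structure of the paper}
The proof has three steps.
\begin{enumerate}
\item We condition on the largest coefficient, discard arcs near roots of unity of small order, and add a very small Gaussian polynomial, after which the Kac--Rice formula is exact (Proposition \ref{prop:compare}).
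\item We bound all Charlier moments of the resulting counts (Proposition \ref{prop:moments}). This gives Theorem \ref{thm:main} for $L_n=o(n)$, and Theorem \ref{thm:beyond}.
\item Under a finite fourth moment we compute the covariance of the counts at scale $1/n$, and show that no value of the kurtosis makes it vanish (Proposition \ref{prop:macro}).
\end{enumerate}
Section \ref{sec:reduction} states these propositions and deduces Theorem \ref{thm:main}. They are proved in Sections \ref{sec:compare}--\ref{sec:macro} from the lemmas of Section \ref{sec:lemmas}. Theorem \ref{thm:beyond} is proved in Section \ref{sec:beyond}.

\subsection{Background}
The closest results are those of \cite{MS,CNYZ}, which followed the lower bounds on the distance from the roots to the circle in \cite{KS}; see also \cite{BM}. At scale $1/n$, local universality of the roots is proved in \cite{TV,MY}. Kawada \cite{Ka} recently found the variance of the number of roots in the unit disk, for random signs and for symmetric laws with a bounded density and all moments. It depends on the fourth cumulant through a weighted sum of the $\xi_j^2$, an analogue of our $D_n$. The same dependence was found earlier for real zeros of trigonometric polynomials \cite{BCP,DNN}. We know of no earlier limit theorem for the widths between $n^{-2}$ and $n^{-1}$, even in the Gaussian case.

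Several of our tools are borrowed. The removal of bad arcs goes back to Konyagin and Schlag \cite{KS} and is used in \cite{CNYZ}. Lemma \ref{lem:arith} is a variant of the differencing argument of Cook and Nguyen \cite{CN}; we give a proof because we need points that are off the circle and arbitrarily close to each other. Divided differences in Kac--Rice densities are used as in \cite{NS,AL}, and the Fourier form of these densities for non-Gaussian coefficients appears in \cite{BD}.

\subsection*{Notation}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants $c,C>0$ may depend on the law of $\xi$ and on fixed integers such as the number of points, and $n$ is always large. The distance from $x$ to $\Z$ is $\|x\|$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. We fix
\[
\kappa:=10^{-2},\qquad\eps:=10^{-3}.
\]
The event $f\equiv0$ has probability $o(1)$ and is ignored. All of our arguments are valid along subsequences.

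\section{Reduction to a moment estimate}\label{sec:reduction}

\subsection{Conditioning on the largest coefficient}
Enlarge the probability space so that the pairs $(\xi_j,U_j)$ are independent copies of $(\xi,U)$, where $U$ is uniform on $(0,1)$ and $|\xi|$ is a non-increasing function of $U$. Let $J$ be the index of the smallest $U_j$, and let $\bP_*,\bE_*$ denote conditioning on $(\xi_J,U_J)$. Under $\bP_*$ the index $J$ is uniform. Given $J$, the other coefficients are i.i.d.\ with the law of $\xi$ conditioned on $U>U_J$. Let $\sigma^2$ be the variance of this law, put $\zeta_j:=\xi_j/\sigma$, and let $\zeta,\zeta'$ be independent with the law of $\zeta_j$, $j\ne J$. Define
\[
a:=\frac{\zeta_J}{\sqrt n},\qquad\tau^4:=a^4+\frac{\bE_*\zeta^4}n,\qquad\eta:=n^{-1/2}+\tau^4.
\]
Then $|\zeta_j|\le\tau\sqrt n$ for all $j$, $\bE_*\zeta^4\le n\tau^4$ and $\tau\ge n^{-1/4}$. The following lemma is proved in Appendix \ref{app:cond}.

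\begin{lemma}\label{lem:cond}
There are events $\cG_n$, determined by $(\xi_J,U_J)$, with $\bP(\cG_n)\to1$, on which the following hold uniformly:
\begin{enumerate}
\item[(i)] $\tau=o(1)$ and $|\bE_*\zeta|\le n^{\eps-1/2}$;
\item[(ii)] $\bE_*[(\zeta-\zeta')^2;|\zeta-\zeta'|\le\sqrt n/r]\ge c/r$ for $1\le r\le n^{1/3}$;
\item[(iii)] $\bP_*(|\zeta-\zeta'|\ge n^{-\eps})\ge c$.
\end{enumerate}
Moreover $n^{-1}\sum\zeta_j^2\to1$ in probability, and $R_n/\tau^4$ and $\tau^4/R_n$ are tight. If $\bE\xi^4<\infty$, then $na^4\to0$ and $\bE_*\zeta^4\to\bE\xi^4/(\bE\xi^2)^2$ in probability.
\end{lemma}

All estimates under $\bP_*$ below are made on $\cG_n$ and are uniform there.

\subsection{Smooth points}
Write $w=y+\ii s$. With independent standard Gaussians $\gamma_j$, put
\[
F(w):=\frac1{\sqrt n}\sum_{j=0}^n\zeta_je^{jw/n},\qquad G(w):=\frac1{\sqrt n}\sum_{j=0}^n\gamma_je^{jw/n},\qquad\tF:=F+n^{-3}G,
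\]
and $\tilde\zeta_j:=\zeta_j+n^{-3}\gamma_j$. Then $\nu_f(I)$ counts the zeros of $F$ with $y\in I/n$ and $0<s<\pi n$.

\begin{definition}
We call $s\in[0,\pi n]$ \emph{smooth} if $\|qs/2\pi n\|\ge n^{\kappa-1}$ for all integers $1\le q\le n^{\kappa/2}$. We call $w$ smooth if $s$ is smooth and $|y|\le1$.
\end{definition}

The non-smooth $s$ form $O(n^\kappa)$ intervals and can be covered by $O(n^{2\kappa})$ unit intervals. A smooth $s$ satisfies $\dist(s,\pi n\Z)\ge n^\kappa$. For an interval $I\subset[-n,n]$, let $\Omega_I$ be the set of smooth $w$ with $y\in I/n$, and let $N(I)$ be the number of zeros of $\tF$ in $\Omega_I$.

\begin{prop}[Passage to smooth points]\label{prop:compare}
Uniformly in $I\subset[-n,n]$, with $\bP_*$-probability $1-o(1)$ we have $|\nu_f(I)-N(I)|\le|I|^{1/3}$, and $\nu_f(I)=N(I)$ if $|I|\le n^{1/4}$.
\end{prop}

\subsection{Charlier moments}
Let $M(w):=\int_0^1e^{xw}\dd x$. The probability density $p_y(x):=e^{2xy}/M(2y)$ on $[0,1]$ has variance $\rho(y)$; denote its mean by $\bar x_y$. Set
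\[
g_y(x):=\big((x-\bar x_y)^2-\rho(y)\big)p_y(x)=\tfrac14\partial_y^2p_y(x),
\]
so that $\int_0^1g_y=0$ and $g_0=\beta$. Let $g_I$ be the average of $g_y$ over $y\in I/n$. Define
\begin{equation}\label{eq:H}
H(w):=\frac{|\tF'(w)-\bar x_y\tF(w)|^2-\rho(y)|\tF(w)|^2}{\pi M(2y)}=\frac1{4\pi}\Delta\frac{|\tF(w)|^2}{M(2y)},
\end{equation}
and, integrating with respect to area,
\[
\lambda^\sharp(I):=\frac1\pi\int_{\Omega_I}\rho(y),\qquad Q(I):=\int_{\Omega_I}H,\qquad\Lambda(I):=\lambda^\sharp(I)+Q(I).
\]
Note that $\lambda_n(I)\asymp|I|$ and $\lambda^\sharp(I)=(1-O(n^{2\kappa-1}))\lambda_n(I)=\lambda_n(I)+o(|I|^{1/2})$.

\begin{lemma}\label{lem:Q}
For each fixed $p$, with an error measured in $L^p(\bP_*)$,
\[
Q(I)=\frac{|I|}n\sum_{j=0}^n(\zeta_j^2-\bE_*\zeta^2)\,g_I(j/n)+o(|I|n^{-1/2}).
\]
\end{lemma}

\begin{proof}
The coefficients are real, so Parseval's identity gives $\int_0^{\pi n}H(y+\ii s)\dd s=\sum_j\tilde\zeta_j^2g_y(j/n)$. Replacing $\tilde\zeta_j^2$ by $\zeta_j^2-\bE_*\zeta^2$ changes this by $O(1)$ in $L^p$, since $\sum_jg_y(j/n)=O(1)$. By Lemma \ref{lem:deriv} below, $\|H(w)\|_p\ll n^{2\eps}$, so the non-smooth $s$ contribute $O(n^{2\kappa+2\eps})$. Now integrate over $y\in I/n$.
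\end{proof}

The Charlier polynomials are
\[
C_k(N;\lambda):=\sum_{j=0}^k\binom kjN(N-1)\cdots(N-j+1)\,(-\lambda)^{k-j}.
\]
Their exponential generating function is $(1+t)^Ne^{-\lambda t}$, so for $k\ge1$ they have mean zero when $N\sim\Poi(\lambda)$. The recurrence $(N-\lambda)C_k=C_{k+1}+kC_k+k\lambda C_{k-1}$ gives
\begin{equation}\label{eq:expand}
(N-\lambda)^k=\sum_{j=0}^kc_{k,j}(\lambda)C_j(N;\lambda),\qquad\deg c_{k,j}\le\frac{k-j}2,
\end{equation}
where the polynomial $c_{k,0}(\lambda)$ is the $k$th central moment of $\Poi(\lambda)$. Our main estimate is the following.

\begin{prop}[Moments]\label{prop:moments}
Fix $d$ and integers $k_b,m_b\ge0$. For all disjoint intervals $I_1,\dots,I_d\subset[-n,n]$,
\[
\bE_*\prod_{b=1}^dC_{k_b}\big(N(I_b);\Lambda(I_b)\big)\,Q(I_b)^{m_b}\ll\prod_{b=1}^d(|I_b|\eta)^{k_b}(|I_b|\tau^2)^{m_b}.
\]
\end{prop}

Since $C_k(N;\lambda)=\sum_j\binom kjC_j(N;\lambda+Q)Q^{k-j}$ and $\eta\le2\tau^2$, it follows that
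\begin{equation}\label{eq:charlier}
\bE_*\prod_bC_{k_b}\big(N(I_b);\lambda^\sharp(I_b)\big)\ll\prod_b(|I_b|\tau^2)^{k_b}.
\end{equation}
Together with \eqref{eq:expand} this gives
\begin{equation}\label{eq:fourth}
\bE_*(N(I)-\lambda^\sharp(I))^4\ll\big(|I|+|I|^2\tau^4\big)^2\qquad(|I|\ge1).
\end{equation}

\begin{prop}[Correlation at scale $1/n$]\label{prop:macro}
Suppose $\bE\xi^4<\infty$ and let $0<h<1$. There are disjoint compact intervals $E_1,E_2\subset[-h,h]$ such that
\[
\frac1n\,\bE_*\prod_{b=1,2}\big(N(nE_b)-\lambda^\sharp(nE_b)\big)
\]
converges in probability to a non-zero constant.
\end{prop}

We also record that, almost surely,
\begin{equation}\label{eq:nR}
nR_n\to\bE\xi^4/(\bE\xi^2)^2\ \text{ if }\bE\xi^4<\infty,\qquad nR_n\to\infty\ \text{ otherwise}.
\end{equation}
For finite variance this is the law of large numbers. For infinite variance, the coefficients with $|\xi_j|>x$ carry a fraction $1-o(1)$ of $\sum\xi_j^2$ for any fixed $x$. The Cauchy--Schwarz inequality then gives $\liminf nR_n\ge1/\bP(|\xi|>x)$.

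\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L=L_n$.

\emph{Sufficiency.} If $LR_n\to0$ in probability, then $L=o(n)$. By Lemma \ref{lem:cond} we may shrink $\cG_n$ so that $L\tau^4=o(1)$ on it. Take any sequence of disjoint intervals $I_1,\dots,I_d\subset[-L,L]$ and write $\lambda_b=\lambda^\sharp(I_b)$. Then $|I_b|\tau^2=o(\lambda_b^{1/2})$, so \eqref{eq:expand} and \eqref{eq:charlier} give
\[
\bE_*\prod_b(N(I_b)-\lambda_b)^{k_b}=\prod_bc_{k_b,0}(\lambda_b)+o\Big(\prod_b(1+\lambda_b)^{k_b/2}\Big).
\]
Pass to a subsequence on which each $\lambda_b$ converges in $[0,\infty]$, and standardize those $N(I_b)$ for which the limit is infinite. By the method of moments the resulting vector converges to one with independent Poisson and normal coordinates. By Proposition \ref{prop:compare} the vector built from the $\nu_f(I_b)$ has the same limit, as does the one built from independent $\Poi(\lambda_n(I_b))$ variables. Each coordinate is either integer-valued or has a continuous limit law. Hence the joint distribution functions converge uniformly, as required.

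\emph{Necessity when $L=o(n)$.} Suppose the roots are Poisson up to $L$. Since $R_n\to0$ in probability, we may assume $L\to\infty$. Take $I=[-L,L]$ and drop it from the notation. Then $\lambda^\sharp\sim L/6$, and $X:=(N-\lambda^\sharp)/\sqrt{\lambda^\sharp}$ is asymptotically standard normal by Proposition \ref{prop:compare}. With $C_k=C_k(N;\Lambda)$ we have
\[
(N-\lambda^\sharp)^2=\lambda^\sharp+Q^2+\big(Q+C_2+C_1+2C_1Q\big).
\]
Since $L\eta=o(\sqrt L+L\tau^2)$, Proposition \ref{prop:moments} shows that the bracket has mean $o(L+L^2\tau^4)$. Next, $g_I\to\beta$ uniformly, $\int_0^1\beta^2=1/180$, and $J$ is uniform. So Lemma \ref{lem:Q} gives
\[
\bE_*Q^2=4L^2\big(\tfrac1{180}\tau^4+o(\tau^4)+O(1/n)\big).
\]
Put $\theta:=L\tau^4$. As $\frac{24}{180}>\frac18$, we obtain from this and \eqref{eq:fourth} that
\[
\bE_*X^2\ge1+\theta/8-o(1),\qquad\bE_*X^4\ll(1+\theta)^2.
\]
For $A>0$ and $0<t\le1$ one has $\min(x^2,A)\ge tx^2-t^2x^4/A$. Taking $t=\min(1,16/\theta)$ yields
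\[
\bE_*\min(X^2,A)\ge1+\min(\theta/8,1)-C/A-o(1).
\]
But $\limsup\bE\min(X^2,A)\le1$ for every $A$. Hence $\theta\to0$ in probability, and so $LR_n\to0$ in probability.

\emph{Necessity of $L=o(n)$.} Suppose the roots are Poisson up to $hn$ along a subsequence, for some $0<h<1$. By the previous case, $L'R_n\to0$ in probability along it for every $L'=o(n)$. So $nR_n$ is tight along it, and $\bE\xi^4<\infty$ by \eqref{eq:nR}. We may then shrink $\cG_n$ so that $n\tau^4\le C$ on it. Take $E_1,E_2$ from Proposition \ref{prop:macro}. The variables $X_b:=n^{-1/2}(N(nE_b)-\lambda^\sharp(nE_b))$ converge jointly to independent centered Gaussians, and have bounded fourth moments on $\cG_n$ by \eqref{eq:fourth}. Thus $\bE[X_1X_2;\cG_n]\to0$. This contradicts Proposition \ref{prop:macro}, by bounded convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Parts (a) and (b) follow from \eqref{eq:nR}. In case (c), $n^{-4/\alpha}\sum\xi_j^4$ converges to a positive stable law, and hence $n^{2-4/\alpha}R_n$ has a positive, finite limit in distribution.
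\end{proof}

\section{Some supporting lemmas}\label{sec:lemmas}

In Sections \ref{sec:lemmas}--\ref{sec:macro} we condition on $J$ as well, keeping the notation $\bP_*,\bE_*$. All bounds are uniform in $J$.

\subsection{Control on derivatives}

\begin{lemma}\label{lem:deriv}
For fixed $p$ and $|y|\le4$, the variables $F(w),F'(w),G(w),G'(w)$ have $L^p(\bP_*)$ norms $O(n^\eps)$. With probability $1-O(1/n)$, all four are at most $n^{2\eps}$ in modulus throughout $|y|\le3$.
\end{lemma}

\begin{proof}
The means are $O(\sqrt n|\bE_*\zeta|+\tau)=O(n^\eps)$. The centered variables have bounded moments by Rosenthal's inequality, since $|\zeta|\le\sqrt n$. By Cauchy's formula, the supremum of $|F|^p+|F'|^p$ over $|y|\le3$ is at most a constant times the integral of $|F|^p$ over one period of $|y|\le4$, a region of area $O(n)$. Apply Markov's inequality with $p=2/\eps$, and argue likewise for $G$.
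\end{proof}

\subsection{Control on covariances}
Let $K(s):=(1+\dist(s,2\pi n\Z))^{-1}$. Summation by parts gives, for $\alpha\in C^1[0,1]$,
\begin{equation}\label{eq:abel}
\frac1n\sum_{j=0}^ne^{\ii js/n}\alpha(j/n)\ll\|\alpha\|_{C^1}K(s).
\end{equation}
Since $K\gg1/n$, this remains true when the term $j=J$ is omitted.

Let $w_1,\dots,w_m$ be distinct smooth points, $w_i=y_i+\ii s_i$. Join $i$ and $i'$ if $|s_i-s_{i'}|\le1$, and call the connected components \emph{clusters}. Order each cluster arbitrarily. Let $e_i(x)$ be the divided difference of $w\mapsto e^{xw}$ at the points of the cluster of $i$, up to and including $w_i$. By the Hermite--Genocchi formula, a divided difference at $p$ points is $x^{p-1}$ times an integral of $e^{xw}$ over convex combinations $w$ of these points. Thus $e_i$, and every divided difference of bounded order at points of the cluster of $i$, has the form
\begin{equation}\label{eq:shape}
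e^{\ii xs_i}\alpha(x),\qquad\|\alpha\|_{C^1[0,1]}\ll1.
\end{equation}
For $u\in\C^m$ put
\[
\psi_j(u):=\frac1{\sqrt n}\Re\sum_{i=1}^mu_ie_i(j/n).
\]

\begin{lemma}\label{lem:cov}
Uniformly in the points, $\max_{0\le j\le n}|\psi_j(u)|\ll|u|/\sqrt n$ and $\sum_{j=0}^n\psi_j(u)^2\gg|u|^2$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:shape}. If the second fails, then $\sum\psi_j(u)^2\to0$ along a sequence of configurations and unit vectors $u$. Pass to a subsequence on which the ordered clusters are constant, $u$ and the $y_i$ converge, and each $s_i-s_{i'}$ converges in $[-\infty,\infty]$. Group together the indices for which these limits are finite. Each group is a union of clusters.

Use $(\Re z)^2=\frac12|z|^2+\frac12\Re z^2$. By \eqref{eq:abel} and smoothness, the second term contributes $o(1)$, and so do the cross terms between different groups. In the group of an index $i_0$, the functions $e^{-\ii xs_{i_0}}e_i(x)$ converge uniformly to divided differences at limiting nodes, which may be repeated. For one cluster, these limits form a basis of the span of the functions $x^pe^{xw}$, where $w$ is a limiting node and $p$ is less than its multiplicity. Different clusters have no limiting node in common. So the limits in a group are linearly independent in $L^2[0,1]$, and $\sum\psi_j(u)^2$ has a positive limit. This is a contradiction.
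\end{proof}

\subsection{Characteristic functions and small-ball estimates}
Smoothness enters through the next lemma, proved in Appendix \ref{app:arith}.

\begin{lemma}\label{lem:arith}
Fix $c_0>0$. If $c_0\sqrt n\le|u|\le n^5$, then $\sum_{j=0}^n\|\psi_j(u)\|^2\ge n^{\kappa/4}$.
\end{lemma}

\begin{lemma}\label{lem:char}
Let $\phi_j$ be the characteristic function of $\tilde\zeta_j$ under $\bP_*$. For all $u\in\C^m$,
\[
\prod_j|\phi_j(\psi_j(u))|\ll\cE(u):=\exp\big(-c\min(|u|,n^{\kappa/4})-cn^{-6}|u|^2\big),
\]
and this remains true if a bounded number of factors are omitted. In particular, the density of $\tF(w)$ at a smooth point $w$ is $O(1)$.
\end{lemma}

\begin{proof}
We have $|\bE_*e^{\ii x\zeta}|^2=\bE_*\cos(x(\zeta-\zeta'))\le1-8\,\bE_*\|x(\zeta-\zeta')/2\pi\|^2$. By Lemma \ref{lem:cov}, the product is therefore $O(\exp(-4\Sigma-cn^{-6}|u|^2))$, where
\[
\Sigma:=\bE_*\sum_{j=0}^n\|\psi_j(u')\|^2,\qquad u':=(\zeta-\zeta')u/2\pi.
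\]
Omitting a bounded number of indices, $J$ among them, only affects the implied constant. For $1\le|u|\le n^{1/4}$, Lemma \ref{lem:cond}(ii) with $r=C|u|$ gives
\begin{equation}\label{eq:Sigma}
\Sigma\gg|u|^{-1}\sum_j\psi_j(u)^2,
\end{equation}
which is $\gg|u|$. For $n^{1/4}\le|u|\le n^4$, Lemma \ref{lem:cond}(iii) shows that $n^{1/5}\le|u'|\le n^5$ with probability at least $c$. On this event $\sum\|\psi_j(u')\|^2\ge n^{\kappa/4}$. Indeed, if $|u'|\le c_0\sqrt n$ with $c_0$ small, the sum equals $\sum\psi_j(u')^2\gg|u'|^2$, and otherwise Lemma \ref{lem:arith} applies. For $|u|\ge n^4$ the Gaussian factor suffices. The last claim follows by Fourier inversion.
\end{proof}

At general points we use a weaker bound.

\begin{lemma}\label{lem:smallball}
For $|y|\le1$ and $r\ge n^{-1/4}$ we have $\bP_*(|F(w)|\le r)\ll r$. If also $\dist(s,\pi n\Z)\ge\gamma$ with $0<\gamma\le1$, this probability is $O(r^2\gamma^{-4})$.
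\end{lemma}

\begin{proof}
Esseen's inequality states that $\bP(|X|\le r)\ll r^d\int_{|u|\le1/r}|\bE e^{\ii\langle u,X\rangle}|\dd u$ for $X\in\R^d$. Let $\psi_j=n^{-1/2}\Re(ue^{jw/n})$. The proof of \eqref{eq:Sigma} does not use smoothness, so for $1\le|u|\le n^{1/4}$ the characteristic function of $F(w)$ is $O(\exp(-c|u|^{-1}\sum\psi_j^2))$. On at least one of the two coordinate axes $\sum\psi_j^2\gg|u|^2$, which gives the first bound. The second follows from
\[
\sum_j\psi_j^2\gg|u|^2\Big(1-\frac{|\sin((n+1)s/n)|}{(n+1)|\sin(s/n)|}\Big)\gg\gamma^2|u|^2.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

We work on the event of Lemma \ref{lem:deriv}. The set $\Omega_I$ is a union of $O(n^\kappa)$ rectangles. Its boundary consists of smooth points and has length $O(n)$, so it has an $n^{-2}$-net of size $O(n^3)$. By Lemma \ref{lem:char}, with probability $1-O(n^{6\eps-1})$ we have $|\tF|\ge n^{3\eps-2}$ on this net. Then $|\tF|\ge n^{-2}>|\tF-F|$ on the whole boundary. By Rouch\'e's theorem, $F$ has exactly $N(I)$ zeros in $\Omega_I$. It remains to count the zeros of $F$ with $y\in I/n$ and $s$ not smooth.

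Cover the non-smooth $s$ by $O(n^{2\kappa})$ unit intervals. By Lemma \ref{lem:smallball}, with probability $1-O(n^{2\kappa-1/4})$ we have $|F(\ii s_0)|\ge n^{-1/4}$ at each midpoint $s_0$. Jensen's formula on the disk $|w-\ii s_0|\le3$ then shows that $F$ has $O(\log n)$ zeros in $|w-\ii s_0|\le2$. The total is $O(n^{2\kappa}\log n)=o(n^{1/12})$, which settles the case $|I|>n^{1/4}$.

Now let $|I|\le n^{1/4}$, fix $y_0\in I/n$, and put $\gamma=n^{-1/20}$. A zero with $y\in I/n$ and $s$ within $\gamma$ of $0$ or $\pi n$ forces $|F(y_0)|$ or $|F(y_0+\ii\pi n)|$ to be at most $2\gamma n^{2\eps}$. This has probability $O(n^{2\eps-1/20})$. The remaining non-smooth $s$ have an $n^{-1/4}$-net of size $O(n^{2\kappa+1/4})$. A zero there forces $|F(y_0+\ii s)|\le2n^{2\eps-1/4}$ for some $s$ in the net. By Lemma \ref{lem:smallball} this has probability
\[
\ll n^{2\kappa+1/4}\,n^{4\eps-1/2}\gamma^{-4}=n^{2\kappa+4\eps-1/20}=o(1).
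\]
This completes the proof. \qed

\section{Proof of Proposition \ref{prop:moments}}\label{sec:moments}

\subsection{The Kac--Rice formula}
For a random vector $A$, we write $\bE_*[\delta(A)P]$ for the density of $A$ at $0$ times the conditional expectation of $P$ given $A=0$. Put
\[
\cZ(w):=\delta(\tF(w))\,|\tF'(w)|^2.
\]
Given the $\zeta_j$, the field $\tF$ is Gaussian. Its zeros are almost surely simple, and its values at boundedly many distinct points of the strip $0<s<\pi n$ are non-degenerate. The Kac--Rice formula \cite[Chapter 6]{AW} thus applies conditionally, and we may average it. It states that if $P$ is a polynomial in the coefficients and $\mathcal N$ is the number of ordered $m$-tuples of distinct zeros in a bounded Borel set of $m$-tuples from the strip, then $\bE_*[P\mathcal N]$ is the integral of $\bE_*[P\prod_i\cZ(w_i)]$ over that set.

Expanding the Charlier polynomials, we see that the expectation in Proposition \ref{prop:moments} equals
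\begin{equation}\label{eq:KR}
\int\bE_*\prod_{i=1}^k\cY_i\,,\qquad k=\sum_b(k_b+m_b).
\end{equation}
Here, for each $b$, there are $k_b+m_b$ points $w_i$ ranging over $\Omega_{I_b}$. Of these, $k_b$ carry a factor of the first of the following two types, and $m_b$ carry one of the second:
\[
\cY_i=\cZ(w_i)-\rho(y_i)/\pi-H(w_i)\quad(\text{put }d_i:=4),\qquad\cY_i=H(w_i)\quad(\text{put }d_i:=2).
\]

Consider the linear forms $\ell=\sum c_is_i$ with $c_i\in\Z$ and $1\le|\ell|\le3$, where $|\ell|:=\sum|c_i|$. Write $\ell\ni i$ if $c_i\ne0$, and define
\[
\omega_i:=\tau+\max_{\ell\ni i,\ |\ell|\le2}K(\ell)^{1/2}+\max_{\ell\ni i,\ |\ell|=3}\big(\tau^2K(\ell)\big)^{1/3}.
\]
Then $n^{-1/4}\le\omega_i\le3$.

\begin{lemma}\label{lem:pointwise}
For distinct smooth points $w_1,\dots,w_k$ we have $\bE_*\prod_i\cY_i\ll\prod_i\omega_i^{d_i}$.
\end{lemma}

\begin{lemma}\label{lem:integral}
For $s_1,\dots,s_k$ independent and uniform on $\R/2\pi n\Z$, the mean of $\prod_i\omega_i^{d_i}$ is
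\[
\ll\eta^{\#\{i:d_i=4\}}\,\tau^{2\#\{i:d_i=2\}}.
\]
\end{lemma}

In \eqref{eq:KR} each $y_i$ ranges over an interval of length $|I_b|/n$, and each $s_i$ over a subset of $[0,2\pi n]$. Proposition \ref{prop:moments} therefore follows at once from the two lemmas.

\subsection{Proof of Lemma \ref{lem:pointwise}}
\emph{Step 1: clusters.} Let $\cI$ be the set of $i$ such that $|s_i-s_{i'}|>1$ for all $i'\ne i$. For $i\notin\cI$ we have $\omega_i\asymp1$, so no cancellation is needed. Expanding these factors, we may assume that for $i\notin\cI$ each $\cY_i$ is $\cZ(w_i)$, $H(w_i)$ or $1$. Let $\cS$ be the set of $i\notin\cI$ with $\cY_i=\cZ(w_i)$.

For a cluster of $\cS$, say $w_1,\dots,w_m$, define the divided differences
\[
A_i:=\tF[w_1,\dots,w_i],\qquad A_i':=\tF[w_1,\dots,w_m,w_i].
\]
Let $\mathcal V=O(1)$ be the Vandermonde determinant of the cluster. By Newton's formula, the map $(A_i)\mapsto(\tF(w_i))$ is triangular with real Jacobian $|\mathcal V|^2$. When all $A_i$ vanish, $\tF'(w_i)=A_i'\prod_{i'\ne i}(w_i-w_{i'})$. Hence
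\[
\prod_{i=1}^m\cZ(w_i)=|\mathcal V|^2\prod_{i=1}^m\delta(A_i)|A_i'|^2,
\]
and we discard the bounded factor $|\mathcal V|^2$. For $i\notin\cS$ put $(A_i,A_i'):=(\tF(w_i),\tF'(w_i))$.

Introduce dual variables $\bx=(\bx_i)_{i\le k}$, with $\bx_i\in\C^2$ dual to $(A_i,A_i')$. The joint characteristic function is
\[
\phi(\bx):=\bE_*\exp\Big(\ii\Re\sum_i\bx_i\cdot(A_i,A_i')\Big)=\prod_j\phi_j(\psi_j(\bx)).
\]
Here $\psi_j(\bx)$ is a real linear form. It is $n^{-1/2}$ times the real part of a sum of complex coordinates of $\bx$, each multiplied by a function of the form \eqref{eq:shape} at $x=j/n$. Write $\bx=(u,v)$, where $u$ lists the coordinates dual to the $A_i$ with $i\in\cS\cup\cI$. Then $\psi_j(u,0)$ is the form of Section \ref{sec:lemmas} for the points indexed by $\cS\cup\cI$.

\emph{Step 2: interpolation.} For $i\in\cI$ let $\Gamma_i\in\C^2$ be independent centered circular Gaussian vectors, with covariance matrices
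\[
\int_0^1\begin{pmatrix}1&x\\x&x^2\end{pmatrix}e^{2xy_i}\dd x
\]
and characteristic functions $e^{-q_i(\bx_i)}$. For $t\in[-1,1]^\cI$ let $\Phi(t)$ be the value of
\[
\bE_*\Big[\prod_{i\in\cS\cup\cI}\delta(A_i)|A_i'|^2\prod_{i\notin\cS\cup\cI}\cY_i\Big]
\]
when $(A_i,A_i')$ is replaced by $t_i(A_i,A_i')+\sqrt{1-t_i^2}\,\Gamma_i$ for each $i\in\cI$.

At $t_i=1$ the $i$th factor is $\cZ(w_i)$. For $|t_i|<1$ we average over $\Gamma_i=(\Gamma,\Gamma')$, using that $\Gamma'-\bar x_{y_i}\Gamma$ is independent of $\Gamma$ with variance $M(2y_i)\rho(y_i)$. The $i$th factor becomes
\[
\frac1\pi\exp\Big(-\frac{t_i^2|A_i|^2}{(1-t_i^2)M(2y_i)}\Big)\Big(\rho(y_i)+\frac{t_i^2|A_i'-\bar x_{y_i}A_i|^2}{(1-t_i^2)M(2y_i)}\Big).
\]
This is even in $t_i$, and its Taylor expansion begins $\rho(y_i)/\pi+t_i^2H(w_i)$. Near $t_i=0$ its derivatives are bounded by polynomials in $|A_i|,|A_i'|$, so we may differentiate under the expectation. We show below that $\Phi$ is smooth on the closed cube. By Taylor's formula, $\bE_*\prod\cY_i$ is then obtained, up to the Vandermonde factors, by applying to $\Phi$, for each $i\in\cI$, the operation
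\[
\tfrac12\partial_{t_i}^2\big|_{t_i=0}\quad\text{if }d_i=2,\qquad\tfrac16\int_0^1(1-t_i)^3\,\partial_{t_i}^4(\,\cdot\,)\dd t_i\quad\text{if }d_i=4.
\]
It therefore suffices to prove that, for fixed $r_i\ge0$ and uniformly in $t$,
\begin{equation}\label{eq:goal}
\Big(\prod_{i\in\cI}\partial_{t_i}^{r_i}\Big)\Phi(t)\ll\prod_{i\in\cI}\omega_i^{r_i}.
\end{equation}

\emph{Step 3: Fourier inversion.} Let $\bx^t$ be obtained from $\bx$ by multiplying $\bx_i$ by $t_i$ for $i\in\cI$. The interpolated vector has characteristic function
\[
\Psi(t,\bx):=\phi(\bx^t)\exp\Big(-\sum_{i\in\cI}(1-t_i^2)q_i(\bx_i)\Big).
\]
For a polynomial $P$ of bounded degree with bounded coefficients,
\begin{equation}\label{eq:fourier}
\Phi(t)=\int P(\partial_v)\Psi(t,u,v)\big|_{v=0}\dd u.
\end{equation}
Either $|u^t|\ge|u|/2$ or $\sum_{i\in\cI}(1-t_i^2)|u_i|^2\ge\frac34|u|^2$. So Lemma \ref{lem:char} gives $\Psi(t,u,0)\ll\cE(u)$ with a smaller $c$, even if boundedly many of the factors $\phi_j$ are omitted. By the product rule, each fixed derivative of $\Psi$ in $(t,v)$ at $v=0$ is thus $O(n^C(1+|u|)^C\cE(u))$. This justifies differentiation under the integral. It also shows that the region $|u|>n^{1/4}$ contributes less than any power of $n$ to \eqref{eq:goal}.

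\emph{Step 4: the region $|u|\le n^{1/4}$.} Here, for $v$ near $0$, all $|\psi_j|$ are at most $1$. Let $h(x):=\log\bE_*e^{\ii x(\zeta-\bE_*\zeta)}$ for $|x|\le1$. The characteristic function is at least $1/2$ in modulus there, so $h^{(r)}(x)\ll\bE_*|\zeta|^r$ by Lyapunov's inequality. Consequently
\begin{equation}\label{eq:cumulants}
h'''(0)\ll\sqrt n\,\tau^2,\qquad h^{(r)}(x)\ll n^{r/2-1}\tau^r\quad(r\ge4).
\end{equation}
We have $\Psi(t,\bx)=\exp\big(E(\bx^t)-\sum_{i\in\cI}q_i(\bx_i)\big)$, where
\begin{equation}\label{eq:E}
E(\bx):=\ii a\sqrt n\,\psi_J+\sum_{j\ne J}\big(\ii\psi_j\bE_*\zeta+h(\psi_j)\big)-\frac1{2n^6}\sum_j\psi_j^2+\sum_{i\in\cI}q_i(\bx_i).
\end{equation}
We claim that a partial derivative $\partial$ of bounded positive order, which involves $r_i$ differentiations in the real coordinates of $\bx_i$, satisfies
\begin{equation}\label{eq:legs}
\partial E(u,0)\ll(1+|u|)^3\prod_i\omega_i^{r_i}.
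\end{equation}
To see this, split $E$ into its Taylor polynomial of degree three and a remainder. By \eqref{eq:abel}, the coefficients of the polynomial are bounded as follows.
\begin{itemize}
\item A coordinate of $\bx_i$ has coefficient $O(\tau+n^\eps K(s_i))=O(\omega_i)$, because $K(s_i)\le n^{-\kappa}$.
\item A product of coordinates of $\bx_i$ and $\bx_{i'}$, $i\ne i'$, has coefficient $O(K(s_i-s_{i'})+K(s_i+s_{i'}))=O(\omega_i\omega_{i'})$.
\item A product of two coordinates of $\bx_i$ has coefficient $O(\omega_i^2)$. This is trivial for $i\notin\cI$. For $i\in\cI$, the term $q_i$ cancels the non-oscillating part of $-\frac12\sum\psi_j^2$ up to $O(1/n)$, and the oscillating part is $O(K(2s_i))$.
\item A product of coordinates of $\bx_i,\bx_{i'},\bx_{i''}$ has coefficient $O(\tau^2\sum_\pm K(s_i\pm s_{i'}\pm s_{i''}))$, by \eqref{eq:cumulants}. If the form $\ell$ in one of these terms has $|\ell|=3$, then each of $\omega_i,\omega_{i'},\omega_{i''}$ is at least $(\tau^2K(\ell))^{1/3}$. Otherwise two summands cancel, so that $\ell=\pm s_i$, say. Then $K(\ell)\le\omega_i$ and $\tau^2\le\omega_{i'}\omega_{i''}$. In both cases the term is at most $\omega_i\omega_{i'}\omega_{i''}$.
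\end{itemize}
By \eqref{eq:cumulants}, a derivative of order $r$ of the remainder is $O(\tau^r)$ for $r\ge4$, and $O(\tau^4|u|^{4-r})$ for $r<4$. Since $\tau\le\omega_i\le3$, the claim \eqref{eq:legs} follows.

The dependence of $\log\Psi$ on $t$ is only through $E(\bx^t)$, and each $\partial_{t_i}$ differentiates $E$ once in $\bx_i$. By \eqref{eq:legs} and Fa\`a di Bruno's formula,
\[
\Big(\prod_{i\in\cI}\partial_{t_i}^{r_i}\Big)P(\partial_v)\Psi(t,u,v)\big|_{v=0}\ll(1+|u|)^C\,\cE(u)\prod_{i\in\cI}\omega_i^{r_i}.
\]
Integrating over $|u|\le n^{1/4}$ proves \eqref{eq:goal}. \qed

\subsection{Proof of Lemma \ref{lem:integral}}
Put $W_\ell:=n^{1/2}K(\ell)$ if $|\ell|\le2$, and $W_\ell:=n^{1/3}K(\ell)^{2/3}$ if $|\ell|=3$. Since $\tau^2,\eta\ge n^{-1/2}$ and $\eta\ge n^{-1/3}\tau^{4/3}$,
\[
\max\big(\omega_i^2/\tau^2,\ \omega_i^4/\eta\big)\ll1+\max_{\ell\ni i}W_\ell.
\]
Each $\ell$ is uniform on $\R/2\pi n\Z$, so $K(\ell)^2$ has mean $O(1/n)$. Hence $(1+W_\ell)^{|\ell|}$ has bounded mean.

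For given $s_1,\dots,s_k$, choose forms $\ell_1,\ell_2,\dots$ greedily. At each step, among the forms involving an index that no earlier form involves, take one with the largest $W_\ell$. Stop when every index has appeared. If $i$ first appears in $\ell_r$, then $\max_{\ell\ni i}W_\ell=W_{\ell_r}$, and there are at most $|\ell_r|$ such $i$. Therefore
\[
\prod_i\Big(1+\max_{\ell\ni i}W_\ell\Big)\le\sum_{(\ell_1,\ell_2,\dots)}\ \prod_r(1+W_{\ell_r})^{|\ell_r|},
\]
where the sum runs over the boundedly many sequences in which each form involves a new index. For a fixed such sequence, $\ell_r$ is uniform given $\ell_1,\dots,\ell_{r-1}$. The factors are thus independent, and the right side has bounded mean. \qed

\section{Proof of Proposition \ref{prop:macro}}\label{sec:macro}

By Lemma \ref{lem:cond} we may shrink $\cG_n$ so that, uniformly on it, $n\tau^4\ll1$, $na^4=o(1)$ and
\[
\Var_*(\zeta^2)=2\mu+o(1),\qquad\mu:=\frac{\Var(\xi^2)}{2(\bE\xi^2)^2}\ge0.
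\]
With $\Li_2(x)=\sum_{q\ge1}x^q/q^2$, define for $y<y'$
\[
r(y,y',s):=\int_0^1\sqrt{p_y(x)p_{y'}(x)}\,e^{\ii xs}\dd x,\qquad
\cB(y,y'):=\int_\R\big(\Li_2(|r|^2)+(\mu-1)|r|^2\big)\dd s.
\]
Plancherel's identity gives $\int|r|^2\dd s=2\pi\int_0^1p_yp_{y'}$. We have $\sup_s|r|=r(y,y',0)<1$, and
\[
|r|^2=\frac{M(y+y'+\ii s)M(y+y'-\ii s)}{M(2y)M(2y')}.
\]
The last expression extends holomorphically to a neighborhood of each $(y,y')$, with a bound $O(1/(1+s^2))$. Hence $\cB$ is real-analytic on $\{y<y'\}$.

\begin{lemma}\label{lem:limitcov}
If $E_1,E_2\subset[-1,1]$ are compact intervals with $\max E_1<\min E_2$, then the quantity in Proposition \ref{prop:macro} converges to
\[
\frac1{16\pi}\int_{E_1}\int_{E_2}\partial_y^2\partial_{y'}^2\cB(y,y')\dd y'\dd y.
\]
\end{lemma}

\begin{proof}
By the Kac--Rice formula, the quantity equals $n^{-1}\bE_*[Q(nE_1)Q(nE_2)]+n^{-1}\int T$. The integral is over $\Omega_{nE_1}\times\Omega_{nE_2}$, and
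\[
T(w_1,w_2):=\bE_*\prod_{b=1,2}\big(\cZ(w_b)-\rho(y_b)/\pi\big)-\bE_*H(w_1)H(w_2).
\]
By Lemma \ref{lem:Q}, the first term converges to the integral over $E_1\times E_2$ of
\begin{equation}\label{eq:first}
2\mu\int_0^1g_yg_{y'}=\frac\mu{16\pi}\,\partial_y^2\partial_{y'}^2\int|r|^2\dd s.
\end{equation}
Lemma \ref{lem:pointwise} gives
\[
T\ll\omega_1^4\omega_2^2+\omega_1^2\omega_2^4\ll\tau^6+\sum_{|\ell|\le2}K(\ell)^3+\tau^4\sum_{|\ell|=3}K(\ell)^2.
\]
At smooth points $K(\ell)\le n^{-\kappa}$ for every $\ell$ with $|\ell|\le2$ other than $\pm(s_1-s_2)$. So the region $|s_1-s_2|>A$ contributes $O(A^{-2})+o(1)$ to $n^{-1}\int T$.

Now let $y_1,y_2$ be fixed and $s_1-s_2\to s$. Let $\mathcal W$ be the centered circular Gaussian entire function with $\bE\mathcal W(w)\overline{\mathcal W(w')}=M(w+\overline{w'})$. We use \eqref{eq:fourier} without interpolation, which is valid for any distinct smooth points. In \eqref{eq:E} the linear terms and the terms of order at least three tend to zero with all their derivatives. By \eqref{eq:abel}, the quadratic terms converge to those for $\mathcal W$. By dominated convergence, $T$ converges to the corresponding quantity for $\mathcal W$.

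The correlation coefficient of $\mathcal W(w_1)$ and $\mathcal W(w_2)$ is $r(y_1,y_2,s)$, and the zeros of $\mathcal W$ have intensity $\rho(y)/\pi$. For a circular Gaussian analytic function, the truncated two-point function of the zeros equals $(16\pi^2)^{-1}\Delta_{w_1}\Delta_{w_2}\Li_2(|r|^2)$ off the diagonal. This follows from the formula $\operatorname{Cov}(\log|\mathcal W(w_1)|,\log|\mathcal W(w_2)|)=\frac14\Li_2(|r|^2)$; see \cite[Section 3]{SZ}. By the second expression in \eqref{eq:H}, the limit of $\bE_*H(w_1)H(w_2)$ is $(16\pi^2)^{-1}\Delta_{w_1}\Delta_{w_2}|r|^2$. Thus
\[
T\to\frac1{16\pi^2}\Delta_{w_1}\Delta_{w_2}\big(\Li_2(|r|^2)-|r|^2\big).
\]
For each fixed $s$, the set of $s_2$ such that $s_2$ and $s_2+s$ are smooth has measure $(\pi+o(1))n$. Integrate using bounded convergence and let $A\to\infty$. The derivatives in $s$ integrate to zero, and adding \eqref{eq:first} gives the lemma.
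\end{proof}

It remains to show that $\partial_y^2\partial_{y'}^2\cB$ is non-zero at some point with $-h<y<y'<h$, for then we can take small intervals $E_1,E_2$ about $y$ and $y'$. Suppose not. By analyticity, $\partial_y^2\partial_{y'}^2\cB=0$ on all of $\{y<y'\}$.

We have $x\le\Li_2(x)\le x+x^2$ on $[0,1]$, and $r(y,y',0)\to0$ as $y'\to\infty$ or $y\to-\infty$. Therefore
\[
\lim_{y'\to\infty}\cB(y,y')=2\pi\mu\,p_y(1),\qquad\lim_{y\to-\infty}\cB(y,y')=2\pi\mu\,p_{y'}(0).
\]
Any second difference of $\cB$ in $y$ is an affine function of $y'$ with a finite limit, so it is constant in $y'$. It follows that $\cB(y,y')-2\pi\mu\,p_y(1)$ is affine in $y$. This function has the finite limit $2\pi\mu\,p_{y'}(0)$ as $y\to-\infty$, so
\[
\cB(y,y')=2\pi\mu\big(p_y(1)+p_{y'}(0)\big).
\]
If $\mu=0$, this contradicts $\cB>0$. If $\mu>0$, use $\cB\ge2\pi\mu\int p_yp_{y'}$ at $(y,y')=(-t,t)$ to get
\[
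\frac{t^2}{\sinh^2t}\le\frac{4t}{e^{2t}-1}.
\]
This is false for large $t$, and the proposition is proved. \qed

\section{Beyond the Poisson range}\label{sec:beyond}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
Take $I=[-L,L]$ and put $\Theta:=\sqrt L+L\tau^2$. By Lemma \ref{lem:cond}, $\Theta/b_n$ is tight. So it suffices to compare the conditional laws uniformly on $\cG_n\cap\{\Theta\le Ab_n\}$, for each fixed $A$.

Expand $(N-\Lambda)^k$ by \eqref{eq:expand}, substitute $\Lambda=\lambda^\sharp+Q$ in the coefficients, and apply Proposition \ref{prop:moments}. We have $\lambda^\sharp\ll\Theta^2$, $L\tau^2\le\Theta$, $L\eta=o(\Theta)$ and $\Theta\to\infty$. Hence the terms with $j\ge1$ contribute $o(\Theta^{k+m})$ to $\bE_*[(N-\Lambda)^kQ^m]$. The polynomial $c_{k,0}(\lambda)$ equals $\lambda^{k/2}\bE Z^k$ plus terms of degree less than $k/2$. Therefore
\[
\bE_*\big[(N-\Lambda)^kQ^m\big]=\bE\big(\sqrt{L/6}\,Z\big)^k\ \bE_*Q^m+o(\Theta^{k+m}).
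\]
Let $Q':=\frac{2L}n\sum_j(\zeta_j^2-\bE_*\zeta^2)\beta(j/n)$. Since $g_I\to\beta$ uniformly, Lemma \ref{lem:Q} and Rosenthal's inequality give $\|Q-Q'\|_p=o(\Theta)$ for every $p$. Thus the conditional moments of $(N-\lambda^\sharp)/b_n$ and of $(\sqrt{L/6}\,Z+Q')/b_n$ differ by $o(1)$.

Given $J$, the variable $Q'/b_n$ is a sum of independent uniformly bounded terms, and its mean and variance are bounded. So it has bounded exponential moments, and the method of moments applies along every convergent subsequence of conditional laws. Finally,
\[
D_n=\frac{Q'+O(L/n)}{n^{-1}\sum\zeta_j^2},
\]
so $(D_n-Q')/b_n\to0$ in probability by Lemma \ref{lem:cond}. Proposition \ref{prop:compare} lets us replace $N-\lambda^\sharp$ by $\nu_f(I)-\lambda_n(I)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:cond}}\label{app:cond}

Slow variation of $V$ implies that $x^2\bP(|\xi|>x)=o(V(x))$ and that $\bE|\xi|^p<\infty$ for $p<2$ \cite[Chapters VIII and XVII]{Fe}. Write $u=U_J$ and $X=|\xi_J|$. Then $nu$ has an exponential limit law, and with probability $1-o(1)$ we have $u\le n^{-1}\log n$ and $X\le n$. We work on this event.

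The law of $\sigma\zeta$ is within $u$ of the law of $\xi$ in total variation. Hence $\sigma\ge c$ and $\bP_*(\sigma|\zeta-\zeta'|\ge c)\ge c$. Also $\sigma^2\le2V(X)\le2V(n)=n^{o(1)}$, and (iii) follows. Since $\xi$ is centered, H\"older's inequality with $p$ close to $2$ gives
\[
|\bE_*\zeta|\ll\bE[|\xi|;U\le u]\le\|\xi\|_p\,u^{1-1/p}=o(n^{\eps-1/2}).
\]
In the last display and below, $u$ and $X$ are held fixed inside expectations.

Next, $a\to0$ in probability. This is clear if $\xi$ is bounded. Otherwise $X\to\infty$ in probability and $\sigma^2\ge V(X/2)-o(1)$. Then $u\le\bP(|\xi|>X/2)=o(\sigma^2/X^2)$, so $a^2=o(1/(nu))$. As $\tau^4\le a^4+a^2\bE_*\zeta^2$, we obtain (i).

For (ii), put $x=\sigma\sqrt n/2r\gg n^{1/6}$. If $x\ge X$, the expectation equals $2$. If $x<X$, then $\{|\xi|\le x\}\subset\{U>u\}$. With $\xi'$ an independent copy of $\xi$, the expectation is then at least
\[
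\sigma^{-2}\,\bE\big[(\xi-\xi')^2;|\xi|,|\xi'|\le x\big]\ge\frac{V(x)}{2V(X)}\gg\frac xX=\frac1{2r|a|}\ge\frac1{2r},
\]
where we used Potter's bound for the slowly varying function $V$.

Under $\bP_*$, the sum $n^{-1}\sum\zeta_j^2$ has mean $1+o(1)$ and variance at most $\tau^4$. So it tends to $1$ in probability. The sum $S:=n^{-2}\sum\zeta_j^4$ has mean $\tau^4$, has variance at most $a^4\tau^4$, and satisfies $S\ge a^4$. By Markov's inequality $S/\tau^4$ is tight. Let $0<t<1/2$. If $a^4\ge t\tau^4$, then $S\ge t\tau^4$. Otherwise Chebyshev's inequality gives $\bP_*(S<\tau^4/2)\le4t$. Hence $\tau^4/S$ is tight, and $R_n/S\to1$ in probability.

Finally, if $\bE\xi^4<\infty$, then $X^4/n\to0$ in probability, and the first four moments of $\sigma\zeta$ converge to those of $\xi$. \qed

\section{Proof of Lemma \ref{lem:arith}}\label{app:arith}

Write $\psi_j=\psi_j(u)=k_j+r_j$ with $k_j\in\Z$ and $|r_j|\le1/2$. Suppose that $\sum_{j=0}^nr_j^2<n^{\kappa/4}$. Let $B:=\max_{0\le j\le n}|\psi_j|$. By Lemma \ref{lem:cov}, $1\ll B\ll n^5$ and $\sum\psi_j^2\gg nB^2$.

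Let $S$ be the shift on sequences. The sequence $\psi$ is a linear combination of the sequences $(\chi^j)_j$, where $\chi$ runs over the $2m$ numbers $e^{w_i/n}$, $e^{\overline{w_i}/n}$. For every $q\ge1$, therefore,
\begin{equation}\label{eq:CH}
\prod_\chi\big((S^q-1)-(\chi^q-1)\big)\psi=0.
\end{equation}

\emph{A difference operator that annihilates the integer parts.} By Dirichlet's theorem there is $1\le q\le n^{\kappa/2}$ such that $\alpha_i:=\|qs_i/2\pi n\|\ll n^{-\kappa/2m}$ for all $i$. Then $\chi^q-1\ll n^{-\kappa/2m}$ for all $\chi$. With $T:=S^q-1$, the identity \eqref{eq:CH} reads $T^{2m}\psi=P(T)\psi$, where $P$ has degree less than $2m$ and coefficients $O(n^{-\kappa/2m})$. Iterating, we find a fixed integer $l$ such that $|(T^l\psi)_j|\le1/4$ whenever $[j,j+lq]\subset[0,n]$.

Call an index $j$ \emph{rough} if $|r_j|>2^{-l-2}$. There are $O(n^{\kappa/4})$ rough indices. Call a subinterval of $[0,n]$ \emph{clean} if it contains none. If $[j,j+lq]$ is clean, then $(T^lk)_j$ is an integer of modulus at most $1/2$, and so it vanishes.

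\emph{A multiple of it that is invertible on $\psi$.} By smoothness, $\alpha_i\ge n^{\kappa-1}$. Let $h_0=\lceil n^{1-\kappa}\rceil$, so that $h_0\alpha_i\ge1$. The number of integers $1\le h\le h_0$ with $\|h\alpha_i\|\le1/10m$ is at most
\[
3h_0\alpha_i\Big(\frac1{5m\alpha_i}+1\Big)=\Big(\frac3{5m}+o(1)\Big)h_0.
\]
So some $h\le h_0$ has $\|h\alpha_i\|>1/10m$ for every $i$. Put $q':=qh\ll n^{1-\kappa/2}$ and $T':=S^{q'}-1$. Then $|\chi^{q'}-1|\asymp1$ for all $\chi$. Now \eqref{eq:CH} gives $\psi=P_1(T')T'\psi$, where $P_1$ has degree less than $2m$ and bounded coefficients. Hence
\[
\psi=P_1(T')^l(T')^l\psi.
\]
Since $T'=T(1+S^q+\dots+S^{q(h-1)})$, we have $((T')^lk)_j=0$ whenever $[j,j+lq']$ is clean. If $[j,j+2mlq']$ is clean, it follows that
\[
\psi_j=\big(P_1(T')^l(T')^lr\big)_j,\qquad\text{and so}\qquad\psi_j^2\ll\sum_{p=0}^{2ml}r_{j+pq'}^2.
\]
This applies to all but $O(n^{\kappa/4}q')=O(n^{1-\kappa/4})$ of the indices $0\le j\le n$. Summing over $j$ gives
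\[
nB^2\ll n^{\kappa/4}+n^{1-\kappa/4}B^2,
\]
which is impossible since $B\gg1$. \qed

\end{document}
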